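\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The Optimal Degree of Sum-of-Squares Proof Search\\
for Generalized Packing and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $f\ge0$ has a degree-$2d$ sum-of-squares proof from a Boolean
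linear system with Min-closed rows. Mastrolilli showed that, for fixed $d$,
a rational proof of $f+\varepsilon\ge0$ of degree $8d+4$ can be found in
polynomial time. We reduce the degree to $2d+4$ and show that this is the
smallest possible even degree for every $d\ge5$: there are instances on
which every proof of degree $2d+2$ has doubly exponential coefficients.
Degree $2d$ fails for every $d\ge2$.

On the moment side, we compute an exactly feasible rational degree-$2d$
pseudoexpectation whose value is at least the optimum of the
degree-$(2d+4)$ relaxation, up to any additive error. For the body that
imposes all vanishing identities through degree $2d$, the optimal comparison
degree is $4d+4$. For classical packing systems there is no loss at all:
proofs are found in degree $2d$, and the unmodified moment relaxation is
optimized in polynomial time. The same statements hold for Max-closed and
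classical covering systems. Running times count bit operations, and the
lower bounds are unconditional.
\end{abstract}

\tableofcontents

\section{Introduction}
Each level of the sum-of-squares (SoS) hierarchy~\cite{Lasserre,Parrilo} is
a semidefinite program of polynomial dimension. It may nevertheless have no
near-optimal certificate of polynomial bit length. One remedy is to search
for a certificate at a higher level, where short ones exist. Since the
degree enters the exponent of the running time, it matters how far up one
has to go. We study this question for Boolean linear systems whose rows are
closed under coordinatewise minimum or maximum.

\paragraph{Earlier criteria.}
O'Donnell~\cite{ODonnell} found low-degree proofs that require exponentially
many bits. Raghavendra and Weitz~\cite{RW} obtained Boolean examples with
quadratic equations, and Hakoniemi~\cite{Hakoniemi} did so for refutations.
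On the positive side, Raghavendra and Weitz bound coefficients by projecting
Gram matrices off the kernel of a moment matrix. Gribling, Polak and
Slot~\cite{GPS} show that a related kernel condition gives the inner ball
needed to solve the moment program. Bortolotti, Mastrolilli and
Vargas~\cite{BMV} allow the relevant identities to be derived approximately,
and obtain proof search in degree $O(d)$ over finite domains.

The closest work is by Mastrolilli~\cite[Theorem~1.1]{M26}, which builds on
the description of Boolean vanishing ideals in~\cite{M21}. It treats
Min-closed and Max-closed linear systems. Let $S_t$ be the degree-$t$ moment
relaxation, and let $K_{2d}$ be the part of $S_{2d}$ that satisfies all
vanishing identities through degree $2d$. That theorem finds proofs in
degree $8d+4$ and optimizes over $K_{2d}$, which it shows to contain the
projection $\pi_{2d}(S_{8d+4})$. The same criteria give degree $4d+10$ for a
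different class, the soft Majority-closed systems~\cite{BEM}.

\paragraph{The common principle.}
Large coefficients in a degree-$2d$ proof can only sit in the kernels of
matrices of order at most $d$. Hence only identities $b=0$ of degree at most
$d$ need to be derived. Their multiples $bq$ are then bounded by the
Cauchy--Schwarz inequality, which costs a square root in the error and
nothing in the degree.

The same square root drives the lower bounds. Paying it a constant number of
times is harmless. If it must be paid $N$ times in succession, an error
$\delta$ grows to $\delta^{2^{-N}}$, and certificates become doubly
exponential. In degree $2d+4$, Boolean propagation runs without this loss.
We construct systems on which degree $2d+2$ cannot avoid it.

\paragraph{Contributions.}
\emph{1. Dual and primal criteria at half the degree.}
Theorems~\ref{thm:dual} and~\ref{thm:primal} require only proofs of
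$\eta-b^2\ge0$ for identities $b$ of degree at most $d$. The identities are
taken with respect to a measure that may charge infeasible points. The
projection step comes from~\cite{RW}, the inner-ball argument
from~\cite{GPS}, and the use of approximate derivations from~\cite{BMV}; see
also Berkholz~\cite{Berkholz} for derivations of $-b^2\ge0$. Our part is the
degree accounting and the choice of measures.

\emph{2. Matching lower bounds.}
Section~\ref{sec:lower} constructs almost feasible pseudoexpectations from a
sequence of signed measures on different scales. The rows are linear,
Min-closed, and have bounded arity and coefficients.

\paragraph{Min-closed systems as an application.}
A row $C(x)\ge0$ is \emph{Min-closed} if its Boolean solutions are closed
under coordinatewise minimum, and \emph{Max-closed} if they are closed under
maximum. Systems of such rows are called generalized packing and covering
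systems in~\cite{M26}. A \emph{classical packing} system has rows
$\sum_jw_jx_j\le\beta$ with $w_j\ge0$; a \emph{classical covering} system
has the reverse inequalities.

\begin{theorem}[Algorithms]\label{thm:upper}
Fix $d\ge1$ and consider rational Boolean linear systems with all rows
Min-closed, or all rows Max-closed. Let $\kappa=2d$ for classical packing
and covering systems, and $\kappa=2d+4$ otherwise. Given a rational $f$ of
degree at most $2d$ and a rational $\varepsilon>0$, each of the following
can be done in time polynomial in the binary length of the input.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\ge0$ has a degree-$2d$ proof, find a rational degree-$\kappa$
proof of $f+\varepsilon\ge0$.
\item Report that there is no Boolean solution, or find a rational
$L^*\in S_{2d}$ with
\[
 L^*(f)\ge\max_{L\in S_\kappa}L(f)-\varepsilon .
\]
\end{enumerate}
Moreover, $\pi_{2d}(S_{4d+4})\subseteq K_{2d}$.
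\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
Fix $d\ge5$ and $\kappa=2d+2$, or $d\ge2$ and $\kappa=2d$. For infinitely
many $n$ there are a feasible system of $O(n)$ Min-closed rows in $n$
variables, with bounded arity and bounded integer coefficients, and an
integer polynomial $f$ of length $n^{O(1)}$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f\ge0$ has a degree-$2d$ proof;
\item every degree-$\kappa$ proof of $f+1\ge0$ has a Gram entry of absolute
value $2^{2^{\Omega(n)}}$.
\end{enumerate}
Moreover, for every $d\ge1$ some Min-closed system has
$\pi_{2d}(S_{4d+2})\not\subseteq K_{2d}$.
\end{theorem}

A certificate as in Theorem~\ref{thm:lower}(ii) cannot be written down in
polynomial time. Thus the least even degree that permits proof search for
Min-closed systems is exactly $2d+4$ when $d\ge5$. For $d\in\{2,3,4\}$ it is
$2d+2$ or $2d+4$, and we do not determine which. The lower bound concerns
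the length of certificates; it makes no claim about the complexity of
approximating the value of $S_{2d}$.

\paragraph{Organization.}
Conventions are set in Section~\ref{sec:prelim}. The two criteria occupy
Sections~\ref{sec:dual} and~\ref{sec:primal}, and Section~\ref{sec:min}
deduces Theorem~\ref{thm:upper} from them. Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}. The results used without proof are stated in
Appendix~\ref{app:tools}.

\section{Preliminaries and conventions}\label{sec:prelim}
The system consists of affine rows $C_1,\dots,C_m\ge0$ in $n$ Boolean
variables, and $S\subseteq\{0,1\}^n$ is its solution set. We scale the rows
to have integer coefficients. We also assume that they are nonconstant,
since a constant row is either redundant or a refutation. Put
$\G=\{1,C_1,\dots,C_m\}$.

Polynomials are identified with the functions they define on the cube, so
all identities are modulo $x_i^2=x_i$. Sets are identified with their
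indicator vectors, and $x_A=\prod_{i\in A}x_i$. Let $\V_r$ be the space of
real multilinear polynomials of degree at most $r$, with the Euclidean
coefficient norm $\norm\cdot$. Let $\I_r(P)\subseteq\V_r$ consist of those
vanishing on $P\subseteq\{0,1\}^n$. A signed measure $\nu$ on the cube is
regarded as the functional $p\mapsto\sum_x\nu(x)p(x)$, and $\Sigma_S$ is the
counting measure on $S$.

Degrees are fixed constants. A quantity is \emph{moderate} if its absolute
value is at most $2^{\pi(\ell)}$, where $\ell\ge n$ is the input length and
$\pi$ is an explicit polynomial depending only on $d$. The input includes
$f$ and $\varepsilon$ when they are present.

\paragraph{Moment and proof conventions.}
We consider only even degrees. A \emph{degree-$2e$ proof} of $f$, meaning of
$f\ge0$, is an identity
\begin{equation}\label{eq:proof}
 f=\sum_{g\in\G}g\,v_g^\top Q_gv_g,\qquad Q_g\succeq0,
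\end{equation}
where $v_g$ lists the monomials of $\V_{e-\deg g}$. Its \emph{magnitude} is
the largest absolute value of an entry of the $Q_g$. In~\cite{M26}, Gram
matrices are indexed by ordinary monomials and the Boolean equations carry
explicit multipliers. Conversion between the two formats preserves degree
and rationality, and changes coefficient bounds by moderate factors
\cite[Lemma~A.1]{M26}.

The relaxation $S_{2e}$ is the set of linear functionals $L$ on $\V_{2e}$
with $L(1)=1$ and $L(gp^2)\ge0$ for all $g\in\G$ and $p\in\V_{e-\deg g}$. We
identify $L$ with its moment vector $(L(x_A))_A$. The map $\pi_{2d}$ is
restriction to $\V_{2d}$, and
\[
 K_{2d}=\{L\in S_{2d}:L\text{ vanishes on }\I_{2d}(S)\}.
\]

\begin{lemma}\label{lem:basic}
Let $L\in S_{2e}$, and call $p\in\V_e$ \emph{null} if $L(p^2)=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g\in\G$, $p,q\in\V_{e-\deg g}$ and $L(gp^2)=0$, then $L(gpq)=0$.
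\item If $p$ is null and $\deg p+\deg q\le2e$, then $L(pq)=0$.
\item For $|T|\le2e$, both $1\pm x_T$ have rational degree-$2e$ proofs. In
particular $|L(x_T)|\le1$.
\item If $f\in\V_{2e}$ is nonnegative under every element of $S_{2e}$, then
$f+1$ has a degree-$2e$ proof.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Cauchy--Schwarz. For (b), take $q=x_Ax_B$ with
$|A|\le e-\deg p$ and $|B|\le e$. As $p^2=(px_A)^2+(p(1-x_A))^2$, the
polynomial $px_A$ is null, and (a) applies. For (c), use
$2(1\pm x_Ax_B)=(x_A\pm x_B)^2+(1-x_A)^2+(1-x_B)^2$.

Part (d) is the usual order-unit duality; see~\cite{AH}. By (c), the
constant $1$ is interior to the cone of provable polynomials. If $f+1$ is
outside this cone, some nonzero functional is nonnegative on the cone and
nonpositive at $f+1$. It is positive at $1$, so after normalization it lies
in $S_{2e}$ and takes a value at most $-1$ at $f$.
\end{proof}

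\section{The dual criterion: identities of half the degree suffice}
\label{sec:dual}
We first describe the data shared by the two criteria.

\begin{definition}\label{def:witness}
A \emph{witness} consists of a nonzero measure $\nu$ on the cube, with
nonnegative integer weights and support $P$, and a list $\B$ of polynomials
with coefficients in $\{0,\pm1\}$ that spans $\I_d(P)$. We require that:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $\nu(1)$ is moderate, and $\B$ is computable in polynomial time;
\item for every row $C$ and $p\in\V_{d-1}$ we have $\nu(Cp^2)\ge0$, with
equality only if $Cp$ vanishes on $P$.
\end{enumerate}
For even $\kappa\ge2d$, the witness is \emph{derivable in degree $\kappa$}
if there is a moderate $M$ such that $\eta-b^2$ has a degree-$\kappa$ proof
of magnitude at most $M/\eta$, for all $b\in\B$ and $0<\eta\le1$.
\end{definition}

The measure $\nu$ is never computed. Given a witness, put
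\[
 \Nn=\operatorname{span}\{bx_E:b\in\B,\ |E|\le d\}\subseteq\V_{2d}.
\]
For $g\in\G$, let $M_g$ be the matrix of the form $p\mapsto\nu(gp^2)$ on
$\V_{d-\deg g}$. It is positive semidefinite, with moderate integer entries.
By Lemma~\ref{tool:spectrum}, the positive eigenvalues of all the $M_g$ are
at least some $\gamma>0$ with $1/\gamma$ moderate. If $p\in\ker M_g$, then
$gp\in\I_d(P)$. Therefore
\begin{equation}\label{eq:kernel}
 gpq\in\Nn\qquad\text{for all }p\in\ker M_g,\ q\in\V_{d-\deg g}.
\end{equation}
We will also use the following identity, valid for every polynomial $p$ and
$\tau>0$:
\begin{equation}\label{eq:cs}
 \tau+px_E=\tau\Bigl(x_E+\frac p{2\tau}\Bigr)^2+\tau(1-x_E)^2
 -\frac{p^2}{4\tau}.
\end{equation}

\begin{theorem}[Dual criterion]\label{thm:dual}
Suppose the system has a witness that is derivable in degree $\kappa$. If a
rational $f$ has a degree-$2d$ proof, a rational degree-$\kappa$ proof of
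$f+\varepsilon$ can be found in polynomial time.
\end{theorem}
\begin{proof}
Take a proof~\eqref{eq:proof} of degree $2d$. Let $\Pi_g$ be the orthogonal
projection onto the range of $M_g$, and put $Q_g'=\Pi_gQ_g\Pi_g\succeq0$.
Then
\[
 \nu(f)=\sum_g\tr(M_gQ_g)=\sum_g\tr(M_gQ_g')\ge\gamma\sum_g\tr Q_g',
\]
so the entries of each $Q_g'$ are moderate. We have
$Q_g-Q_g'=(I-\Pi_g)Q_g+\Pi_gQ_g(I-\Pi_g)$. By~\eqref{eq:kernel}, the
residual
\[
 r=f-\sum_gg\,v_g^\top Q_g'v_g
\]
belongs to $\Nn$, and its coefficients are moderate. Choose a basis of $\Nn$
among the integer polynomials $bx_E$. Cramer's rule gives
\[
 r=\sum c_{b,E}\,bx_E,\qquad \sum|c_{b,E}|\le R,
\]
for a moderate $R\ge1$.

Put $\tau=\min\{1,\varepsilon\}/(4R)$. By~\eqref{eq:cs},
\[
 2\tau\pm bx_E=\tau\Bigl(x_E\pm\frac b{2\tau}\Bigr)^2+\tau(1-x_E)^2
 +\frac{4\tau^2-b^2}{4\tau}.
\]
The squares have degree at most $2d$. Derivability with $\eta=4\tau^2$ gives
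a degree-$\kappa$ proof of the last term, of moderate magnitude. Add these
proofs, with weights $|c_{b,E}|$ and the appropriate signs, to the terms
$g\,v_g^\top Q_g'v_g$. Since $2\tau R\le\varepsilon/2$, we obtain a
degree-$\kappa$ proof of $f+\varepsilon/2$ of moderate magnitude. Now apply
Lemma~\ref{tool:search} with accuracy $\varepsilon/2$.
\end{proof}

\section{The primal criterion: the witness supplies an inner ball}
\label{sec:primal}
The body we optimize over imposes only the multiples of the identities in
$\B$:
\[
 K^\circ_{2d}=\{L\in S_{2d}:L\text{ vanishes on }\Nn\}.
\]

\begin{theorem}[Primal criterion]\label{thm:primal}
Suppose the system has a witness. Given a rational $f\in\V_{2d}$, one can
compute in polynomial time a rational $L^*\in K^\circ_{2d}$ with
$L^*(f)\ge\max_{L\in K^\circ_{2d}}L(f)-\varepsilon$. If the witness is
derivable in degree $\kappa$, then
\[
 \pi_{2d}(S_\kappa)\subseteq K^\circ_{2d}\subseteq S_{2d}.
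\]
\end{theorem}
\begin{proof}
Let $\mathcal A$ be the affine space of functionals on $\V_{2d}$ that vanish
on $\Nn$ and satisfy $L(1)=1$. It contains $L^\circ=\nu/\nu(1)$. Let
$L\in\mathcal A$ and $g\in\G$, and split an element of $\V_{d-\deg g}$ as
$p+q$ with $p\in\ker M_g$ and $q\perp\ker M_g$. By~\eqref{eq:kernel},
\[
 L\bigl(g(p+q)^2\bigr)=L(gq^2)
 \ge\Bigl(\frac\gamma{\nu(1)}-H\norm{L-L^\circ}\Bigr)\norm q^2
\]
for a moderate $H$. So $K^\circ_{2d}$ contains the ball in $\mathcal A$ of
radius $\gamma/(H\nu(1))$ around $L^\circ$.

Gaussian elimination parametrizes $\mathcal A$ by a subset of the moments,
through a rational affine map of polynomial length. If no moment is free,
return the unique point of $\mathcal A$. Otherwise, in these coordinates,
$K^\circ_{2d}$ is given by linear matrix inequalities and contains a ball
whose inverse radius is moderate. It lies in a cube of side two by
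Lemma~\ref{lem:basic}(c). Lemma~\ref{tool:opt} returns $L^*$.

For the inclusion, let $L\in S_\kappa$ and $b\in\B$. Derivability gives
$L(b^2)\le\eta$ for every $0<\eta\le1$. Thus $b$ is null, and $L$ vanishes
on $\Nn$ by Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Application to Min-closed and Max-closed systems}\label{sec:min}

\subsection{Min-closed systems: degree \texorpdfstring{$2d+4$}{2d+4}}
For a set $A$, let $\cl(A)$ be the least element of $S$ containing $A$, and
put $\cl(A)=\bot$ if there is none. We use the closure identities and the
propagation certificates of~\cite[Section~5]{M26}, the former only through
degree $d$.

\begin{proposition}\label{prop:min}
A feasible system of Min-closed rows has a witness with $P=S$ that is
derivable in degree $2d+4$.
\end{proposition}
\begin{proof}
Take $\nu=\Sigma_S$, which clearly satisfies (W2). Let $\B$ consist of the
$x_A$ with $\cl(A)=\bot$ and the $x_A-x_{A'}$ with
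$\cl(A)=\cl(A')\ne\bot$, where $|A|,|A'|\le d$. These vanish on $S$ and are
computable by Lemma~\ref{tool:prop}. Modulo $\B$, an element of $\I_d(S)$ is
a combination of monomials with distinct closures different from $\bot$.
If this combination were nonzero, it would not vanish at an
inclusion-minimal closure among those that occur. So $\B$ spans $\I_d(S)$.

Fix $A$ with $|A|\le d$. Add the Min-closed rows $x_j-1\ge0$ for $j\in A$,
apply Lemma~\ref{tool:prop}, and multiply the resulting degree-four proofs
by $x_A^2$. The terms containing an added row disappear. We obtain proofs
from the original rows, of degree $2d+4$ and moderate magnitude, of
\begin{equation}\label{eq:prop}
 -x_A\quad\text{if }\cl(A)=\bot,\qquad\qquad
 -x_A(1-x_i)\quad\text{if }i\in\cl(A)\ne\bot.
\end{equation}
This settles the monomials in $\B$. For $b=x_A-x_{A'}$, write
$b^2=x_A(1-x_{A'})+x_{A'}(1-x_A)$ and use
\[
 1-x_{A'}=\sum_{i\in A'}(1-x_i)\prod_{j\in A',\,j<i}x_j,
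\]
together with the same formula for $A$. Then $b^2$ is a sum of at most $2d$
terms $hx_E$, where $|E|<d$, $h=h^2$ has degree at most $d+1$, and $-h$ is
proved in~\eqref{eq:prop}. Identity~\eqref{eq:cs} with $p=-h$ proves
$\tau-hx_E$ in degree $2d+4$, with magnitude a moderate multiple of
$1/\tau$. Sum these proofs for $\tau=\eta/(2d)$.
\end{proof}

\subsection{Classical packing systems: degree \texorpdfstring{$2d$}{2d}}
Here we impose only the identities that degree $2d$ can detect. The witness
puts small mass on the infeasible points that this degree does not exclude.

\begin{proposition}\label{prop:packing}
A feasible classical packing system has a witness that is derivable in
degree $2d$.
\end{proposition}
\begin{proof}
Each row has the form $C=\beta-\sum_jw_jx_j$ with $\beta,w_j\ge0$. Call a set
$A$ with $|A|\le d$ \emph{blocked} if there are a row $C$ and a subset
$T\subseteq A$ with
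\[
 |T|<d,\qquad C(T)\le0,\qquad C(A)<0.
\]
Let $P$ be the family of unblocked sets of size at most $d$. It contains
$\varnothing$ and is closed under taking subsets. Its members of size less
than $d$ are feasible. The matrix $(x_A(A'))_{A,A'\in P}$ is unitriangular,
so the list $\B$ of blocked monomials spans $\I_d(P)$.

Let $H\ge1$ be a moderate integer bound for all $|C|$ on the cube. Give
weight $1$ to the members of $P$ of size $d$, and weight $2^{d+1}H|P|$ to
the others. For a row $C$ and $p\in\V_{d-1}$, put
\[
 \sigma=\sum_{T\in P,\ |T|<d}C(T)p(T)^2\ge0.
\]
Suppose $A\in P$ and $C(A)<0$. Then $|A|=d$, and $C(T)\ge1$ for every proper
subset $T$ of $A$. Since $\deg p<d$, we have
$\sum_{T\subseteq A}(-1)^{|T|}p(T)=0$, and hence $p(A)^2\le2^d\sigma$. It
follows that
\[
 \nu(Cp^2)\ge2^dH|P|\,\sigma+\sum_{A\in P,\ |A|=d,\ C(A)>0}C(A)p(A)^2\ge0.
\]
If $\nu(Cp^2)=0$, then $\sigma$ and the last sum vanish, and so does $p(A)$
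whenever $A\in P$ and $C(A)<0$. Thus $Cp$ vanishes on $P$, proving (W2).

Finally, let $A$ be blocked by $C$ and $T$. We have
\[
 Cx_T^2=C(T)x_T-\sum_{j\notin T}w_jx_{T\cup\{j\}}.
\]
If $C(T)<0$, put $A'=T$. Otherwise $C(T)=0$, and we put $A'=T\cup\{j\}$ for
some $j\in A\setminus T$ with $w_j>0$. Adding multiples of the squares of
the other monomials gives a degree-$2d$ proof of $-x_{A'}$. Then
$-x_A^2=-x_{A'}+(x_{A'}-x_A)^2$ has a degree-$2d$ proof of moderate
magnitude.
\end{proof}

\subsection{Infeasible systems and Boolean complementation}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume first that the rows are Min-closed, and test feasibility by
Lemma~\ref{tool:prop}. If $S\ne\varnothing$, parts (i) and (ii) follow from
the two criteria and Propositions~\ref{prop:min} and~\ref{prop:packing}.
Proposition~\ref{prop:min} with $2d$ in place of $d$ shows that every
$L\in S_{4d+4}$ makes a spanning list of $\I_{2d}(S)$ null. By
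Lemma~\ref{lem:basic}(b), $\pi_{2d}(L)\in K_{2d}$.

If $S=\varnothing$, Lemma~\ref{tool:prop} gives a degree-four proof of $-1$,
so $S_{4d+4}$ is empty. In the classical packing case some row has
$\beta<0$, and $\beta=C+\sum_jw_jx_j^2$ gives a proof of $-1$ in degree two.
By Lemma~\ref{lem:basic}(c), $f$ plus the sum of the absolute values of its
coefficients has an explicit degree-$2d$ proof. Adding a multiple of the
refutation gives (i).

The substitution $x\mapsto\one-x$ exchanges Max-closed with Min-closed rows
and covering with packing rows. It acts on every $\V_r$ by an integer
involution and respects products. It therefore carries proofs, relaxations
and vanishing identities from one class to the other, as
in~\cite[Proposition~5.9]{M26}.
\end{proof}

\section{Lower bounds: the degree increase is necessary}\label{sec:lower}
Every row in this section has at most one variable with a positive
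coefficient. Such a row is Min-closed. Indeed, the minimum of two solutions
agrees with one of them in that variable and is no larger than it elsewhere.

\subsection{From a chain of functionals to large coefficients}
Repeated squaring is the source of large coefficients
in~\cite{ODonnell,RW,Hakoniemi}, and it also underlies Sturm's error bounds
for semidefinite systems~\cite{Sturm}. The next lemma isolates the form we
need. Fix $e\ge1$ and, for $g\in\G$, put
\[
 Z_g=\{p\in\V_{e-\deg g}:gp\text{ vanishes on }S\}.
\]

\begin{lemma}[Amplification]\label{lem:amp}
Let $S\ne\varnothing$, let $2\le N\le n$, and let $K\ge1$ be moderate. Let
$\Lambda_2,\dots,\Lambda_N$ be linear functionals on $\V_{2e}$. Suppose that
for every $g\in\G$ there are functions
$\phi_1,\dots,\phi_N:Z_g\to[0,\infty)$ such that, for $2\le t\le N$,
$p\in Z_g$ and $q\in\V_{e-\deg g}$,
\begin{enumerate}[label=\textup{(A\arabic*)}]
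\item $|\Lambda_t(gq^2)|\le K\norm q^2$ and $\phi_1(p)\le K\norm p^2$;
\item $\Lambda_t(gp^2)\ge\phi_t(p)$;
\item $\Lambda_t(gpq)^2\le K\bigl(\phi_{t-1}(p)+\phi_t(p)\bigr)\norm q^2$.
\end{enumerate}
Let $z\in\I_{2e}(S)$ satisfy $\Lambda_t(z)\ge0$ for all $t$, and
$\Lambda_N(z)\ge1$. Then there is a moderate positive integer $R$ such that
every degree-$2e$ proof of $2-Rz$ has magnitude at least $2^{2^{N-1}}$.
\end{lemma}
\begin{proof}
The form $\Sigma_S(gp^2)$ has kernel $Z_g$. By Lemma~\ref{tool:spectrum},
its positive eigenvalues are at least some $\gamma\le1$ with $1/\gamma$
moderate. Choose a moderate integer $1/\theta$ with
\[
 3NK\theta\le\gamma,\qquad K|\G|\,\theta\dim\V_e\le1.
\]
Put $\delta_t=\theta^{1+2^{N-t}}$ for $1\le t\le N$. Then
$\delta_t^2=\theta\delta_{t-1}$ and $\delta_{t-1}\le\delta_t\le\theta$.
Define
\[
 L=\Sigma_S+\sum_{t=2}^N\delta_t\Lambda_t.
\]
Let $p\in Z_g$, let $q\in\V_{e-\deg g}$ be orthogonal to $Z_g$, and write
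$\phi_t$ for $\phi_t(p)$. By (A3) and the arithmetic--geometric mean
inequality,
\begin{align*}
 2\delta_t|\Lambda_t(gpq)|
 &\le\tfrac12\delta_{t-1}(\phi_{t-1}+\phi_t)+2K\theta\norm q^2\\
 &\le\tfrac12(\delta_{t-1}\phi_{t-1}+\delta_t\phi_t)+2K\theta\norm q^2.
\end{align*}
Summing over $t$ and using (A1) and (A2), we get
\[
 L\bigl(g(p+q)^2\bigr)
 \ge(\gamma-3NK\theta)\norm q^2+\tfrac12(\delta_N\phi_N-\delta_1\phi_1)
 \ge-K\delta_1\norm{p+q}^2.
\]
Hence $L(g\,v_g^\top Q_gv_g)\ge-K\delta_1\tr Q_g$ for every $Q_g\succeq0$.

On the other hand, $L(1)\le2^n+1$ and $L(z)\ge\delta_N=\theta^2$. With
$R=2^{n+2}\theta^{-2}$ this gives $L(2-Rz)\le-1$. A proof of $2-Rz$ must
therefore have $K\delta_1\sum_g\tr Q_g\ge1$. Its magnitude is at least
$\theta/\delta_1=\theta^{-2^{N-1}}\ge2^{2^{N-1}}$.
\end{proof}

In both applications, $n=\Theta(N)$ and every $L\in S_{2d}$ satisfies
$L(z)=0$. Then $f=1-Rz$ has a degree-$2d$ proof by
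Lemma~\ref{lem:basic}(d), while Lemma~\ref{lem:amp} bounds the proofs of
$f+1$. This is what Theorem~\ref{thm:lower} asserts for $\kappa=2e$.

\subsection{Degree \texorpdfstring{$2d$}{2d} fails for
\texorpdfstring{$d\ge2$}{d>=2}}\label{sec:same}
Take variables $u_1,\dots,u_{d-2}$, $a_0,\dots,a_N$ and $b_1,\dots,b_N$. Put
$\Gamma=\prod_iu_i$ and $G=4\sum_i(1-u_i)$. The rows are $C_0=G+1-2a_0$ and,
for $1\le t\le N$,
\[
 C_t^+=G+4(1-a_t)+2b_t-1,\qquad
 C_t^-=G+4(1-a_t)+4a_{t-1}+1-2b_t.
\]
Their values are odd, hence never zero. A point is feasible exactly when
$\Gamma=0$ or all the $a_t$ vanish. Put $h_t=\Gamma a_t$ and $z=h_N$.

\paragraph{Degree $2d$ forces $L(z)=0$.}
Let $L\in S_{2d}$. Each $h_t=h_t^2$ has degree $d-1$, and $C_0h_0^2=-h_0$,
so $h_0$ is null. Suppose $h_{t-1}$ is null. Since
$(C_t^++C_t^-)h_t^2=4h_{t-1}a_t$, we get $L(C_t^+h_t^2)=0$. By
Lemma~\ref{lem:basic}(a),
\[
 0=L\bigl(C_t^+h_t(2b_t-1)\bigr)=L(h_t).
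\]
So $h_t$ is null, and $L(z)=0$ by induction.

\paragraph{The chain of functionals.}
We verify Lemma~\ref{lem:amp} with $e=d$. For $1\le t\le N$, let $P_t$ be
the set of points with $\Gamma=1$ such that, for some $s\ge t$, the vector
$a$ is the indicator of the interval $[t,s]$ and $b_j=1$ for $t<j\le s$. Let
$\mu_t$ be the counting measure on $P_t$. Put $\Lambda_t=\mu_t$ and
$\phi_t(p)=\mu_t(gp^2)$. The conditions on $z$ hold, as do (A1) and (A2). By
Cauchy--Schwarz, (A3) follows if
$\mu_t(p^2)\le2^{n+1}(\phi_{t-1}(p)+\phi_t(p))$.

If $g\ne C_t^\pm$, then $g\ge1$ on $P_t$, so $\phi_t(p)\ge\mu_t(p^2)\ge0$.
Now let $g=C_t^\pm$ and $p\in Z_g$. The polynomial $p$ has degree at most
$d-1$ and vanishes on $S$. Hence $p=\Gamma\ell(a)$ for a linear form $\ell$.
On $P_t$ we have $g=\pm(2b_t-1)$, and $P_t$ is invariant under flipping
$b_t$. Thus $\phi_t(p)=0$, and in particular $\phi_t$ is nonnegative. For
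$t\ge2$,
\[
 \ell([t,s])=\ell([t-1,s])-\ell(\{t-1\}).
\]
Both intervals on the right occur in $P_{t-1}$, where $g\ge1$. Therefore
$\mu_t(p^2)\le2^{n+1}\phi_{t-1}(p)$. This proves the case $\kappa=2d$ of
Theorem~\ref{thm:lower}.

\subsection{Degree \texorpdfstring{$2d+2$}{2d+2} fails for
\texorpdfstring{$d\ge5$}{d>=5}}\label{sec:plus2}
Put $k=d-1\ge4$. We encode a layered Horn formula. Degree $2d$ passes from
one layer to the next by reusing the identities found so far, as polynomial
calculus does for the induction principle~\cite{BP}. The layers are wide
enough that degree $2d+2$ still has to take one step at a time.

\paragraph{The Horn formula.}
The \emph{original variables} are $w$, the variables $a_{t,j}$ for
$0\le t\le N$, and the \emph{flags} $b_{t,j},c_{t,j}$ for $1\le t\le N$;
here $j\in[k]$. Layer $t$ consists of the variables with first index $t$,
and $A_t=\{a_{t,j}:j\in[k]\}$. A rule $B\to v$ requires $v=1$ whenever all
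variables in $B$ equal one. The rules are:
\begin{itemize}[leftmargin=14mm]
\item[(R1)] $a_{t,j}\to w$ for all $t,j$, and $w\to a_{0,j}$ for all $j$;
\item[(R2)] $\{b_{t,j},c_{t,j}\}\to a_{t,j}$, \ $a_{t,j}\to b_{t,j}$ \ and \
$a_{t,j}\to c_{t,j}$, for $t\ge1$ and all $j$;
\item[(R3$_t$)] $A_{t-1}\to v$ for each flag $v$ of layer $t$, where
$1\le t\le N$.
\end{itemize}
Every model has $a_{t,j}=w$ for all $t,j$. The zero assignment is a model,
and so is every assignment in which a single flag equals one and all other
variables vanish.

\paragraph{The linear system.}
Add \emph{gates} $u_1,\dots,u_k$, and put $\Gamma=u_1\cdots u_k$. For each
rule $\rho:B\to v$ and each $y\in B\cup\{v\}$, add a private copy $y^\rho$.
The system has the \emph{rule rows} and \emph{link rows}
\[
 C_\rho=4v^\rho-1+\sum_{y\in B}(1-y^\rho),\qquad\qquad
 \pm(y^\rho-y)+2\sum_{i=1}^k(1-u_i).
\]
Put $h_\rho=(1-v^\rho)\prod_{y\in B}y^\rho$. Then $C_\rho\ge0$ if and only
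if $h_\rho=0$. The link rows are positive when $\Gamma=0$, and they equate
each copy with its original when $\Gamma=1$. In particular
\[
 z=\Gamma(w-a_{N,1})
\]
vanishes on $S$. We write $p^\flat$ for the result of setting all gates to
one in $p$ and replacing each copy by its original.

\begin{lemma}\label{lem:forced}
Every $L\in S_{2d}$ satisfies $L(z)=0$.
\end{lemma}
\begin{proof}
Let $p$ be $h_\rho$ with one of its factors $y^\rho$, $y\in B$, removed.
Then $\deg p\le k$ and $C_\rho p^2=-h_\rho$. As $h_\rho=h_\rho^2$ has degree
at most $d$, it is null. The two link rows for $y^\rho$, multiplied by
$\Gamma^2$, sum to zero, so $L$ vanishes on each product.
Lemma~\ref{lem:basic}(a), with $q=y^\rho-y$, shows that $\Gamma(y^\rho-y)$
is null.

For sets $F,F'$ of at most $k+2$ original variables, write $F\sim F'$ if
$L(\Gamma x_F)=L(\Gamma x_{F'})$. These moments have degree at most
$2k+2=2d$. By Lemma~\ref{lem:basic}(b), copies and originals are
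interchangeable in such moments, and
\begin{equation}\label{eq:move}
 F\sim F\cup\{v\}\quad\text{if $B\to v$ is a rule, $B\subseteq F$ and }
 |F\cup\{v\}|\le k+2.
\end{equation}
We prove by induction on $t$ that $\{a\}\sim\{w\}$ for all $a\in A_t$. For
$t=0$ this follows from (R1). Suppose it holds for $a\in A_{t-1}$. Since also
$\{a,w\}\sim\{a\}$, the polynomial $\Gamma(w-a)$, of degree $d$, is null. So
each $a\in A_{t-1}$ is interchangeable with $w$ in the moments above. Now
let $a,b,c$ be the variables of layer $t$ with a common index $j$. Using
this interchange and~\eqref{eq:move},
\[
 \{w\}\sim A_{t-1}\sim A_{t-1}\cup\{b,c\}\sim\{w,b,c\}\sim\{w,a,b,c\}
 \sim\{a\}.
\]
No set in this chain has more than $k+2$ elements.
\end{proof}

\paragraph{The signed measures.}
For $1\le t\le N$, let $P_t$ be the set of assignments to the original
variables in which $w$ and all layers below $t$ equal one, and all rules
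hold except possibly (R3$_t$). Let $\mu_t$ be the counting measure on $P_t$.
Fix $t\ge2$. Say that a set $F$ of original variables \emph{covers} if, for
every $j$, it contains $a_{t-1,j}$ or both $b_{t-1,j}$ and $c_{t-1,j}$.
Define a linear functional by
\[
 \lambda_t(x_F)=
 \begin{cases}
 |P_t|&\text{if $F$ covers},\\
 \mu_t(x_F)&\text{otherwise}.
 \end{cases}
\]

\begin{lemma}\label{lem:lambda}
For $2\le t\le N$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda_t$ and $\mu_t$ agree in degree at most four;
\item $\lambda_t(x_F)=\lambda_t(x_{F\cup\{v\}})$ if $B\to v$ is a rule,
$B\subseteq F$ and $|F\cup\{v\}|\le k+4$;
\item $\lambda_t$ is a signed measure supported on $P_{t-1}$, with weights
of absolute value at most $|P_t|+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two values at $x_F$ can differ only if $F$ covers and also contains
a variable from a layer $t$ or higher. Then $|F|\ge k+1\ge5$.

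(b) If $F$ covers, both sides equal $|P_t|$. This includes the rules
(R3$_t$). Every other rule holds on $P_t$, so the claim is also true when
$F\cup\{v\}$ does not cover. Suppose finally that $F\cup\{v\}$ covers and
$F$ does not. Then $v$ is in layer $t-1\ge1$. The rules (R2) do not affect
covering, so the rule belongs to (R3$_{t-1}$). Thus $F\cup\{v\}$ contains
$A_{t-2}$, both flags of layer $t-1$ with one index, and a variable of that
layer for each of the other $k-1$ indices. Its size is at least $2k+1>k+4$,
a contradiction.

(c) On a triple $(a,b,c)$, let $\omega$ give weight $+1$ to $111$ and $000$,
and weight $-1$ to $010$ and $001$. Its support satisfies (R2). Its moment
is one at monomials divisible by $a$ or by $bc$, and zero at the others. Let
$\Omega=\omega^{\otimes k}$ on layer $t-1$. Let $E$ and $E'$ be the unit
masses at the all-ones assignments of layer $t-1$ and of the remaining
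variables, and write $\mu_t=E\otimes\mu'$. Comparing moments gives
\[
 \lambda_t=(E-\Omega)\otimes\mu'+|P_t|\,\Omega\otimes E'.
\]
In the first term the all-ones assignment of layer $t-1$ cancels, so some
variable in $A_{t-1}$ vanishes. In the second term every flag of layer $t$
equals one. In both cases (R3$_t$) holds, and the only rules that can fail
are (R3$_{t-1}$). The bound on the weights is immediate.
\end{proof}

\paragraph{Passing to the linear system.}
Take $e=d+1=k+2$. For a set $F$ of variables of the linear system, let
$\Lambda_t(x_F)=\lambda_t(x_F^\flat)$ if $F$ contains all the gates, and
$\Lambda_t(x_F)=0$ otherwise. Thus $\Lambda_t(\Gamma q)=\lambda_t(q^\flat)$
for every $q$. For $p\in Z_g$, write $p=p'+\Gamma p''$, where no monomial of
$p'$ contains all the gates and $p''$ involves no gate. Put
$\hat p=(p'')^\flat$, a polynomial of degree at most $2-\deg g$.

\begin{lemma}\label{lem:reduce}
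Let $g\in\G$, $p\in Z_g$ and $q\in\V_{e-\deg g}$. Then $g^\flat\hat p$
vanishes on every model of the Horn formula, and for $2\le t\le N$,
\[
 \Lambda_t(gpq)=\lambda_t(g^\flat\hat p\,q^\flat),\qquad
 \Lambda_t(gp^2)=\mu_t(g^\flat\hat p^{\,2}).
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:division}
 gp'=\sum_\rho h_\rho q_\rho\qquad\text{with }
 \deg h_\rho+\deg q_\rho\le k+2.
\end{equation}
Let $X$ be the set of points at which $\Gamma$ and all the $h_\rho$ vanish,
so $X\subseteq S$. Put $r=p'$ if $g$ is a link row, and $r=gp'$ otherwise.
Link rows are positive on $X$, and the other elements of $\G$ involve no
gate. So in either case $r$ vanishes on $X$, and none of its monomials
contains all the gates.

Whenever a monomial of $r$ contains all the copies belonging to a rule
$\rho:B\to v$, delete $v^\rho$ from it. This changes $r$ by a multiple of
$h_\rho$ whose degree is at most $\deg r$. At the end, every monomial omits
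a variable from each of the following disjoint groups: the gates, and the
copies of each rule. The set $X$ is a product in which each group has
exactly one excluded assignment and the original variables are free. A
nonzero multilinear polynomial that vanishes at all but one point of a cube
has full degree. Hence the remaining monomials are linearly independent on
$X$, and the remainder is zero. This proves~\eqref{eq:division}, after
multiplying by $g$ in the case of a link row.

Next, $\Lambda_t(h_\rho x_F)=0$ whenever $\deg h_\rho+|F|\le2k+4$. This is
trivial if $F$ omits a gate. Otherwise the gates use up $k$ of the degree,
and Lemma~\ref{lem:lambda}(b) applies. With~\eqref{eq:division}, we get
$\Lambda_t(gp'q)=0$, which is the first formula. Applying it with
$q=\Gamma p''$, and using $\Lambda_t(gp'p)=0$, gives
$\Lambda_t(gp^2)=\lambda_t(g^\flat\hat p^{\,2})$. The argument on the right
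has degree at most four, so Lemma~\ref{lem:lambda}(a) gives the second
formula.

Finally, a model extends to a point of $S$ by setting the gates to one and
the copies equal to their originals. At this point $gp$ vanishes, and so
does $gp'$ by~\eqref{eq:division}. Hence $g^\flat\hat p$ vanishes at the
model.
\end{proof}

\paragraph{Verification of the amplification hypotheses.}
For $1\le t\le N$, put
\[
 \phi_t(p)=\tfrac15\,\mu_t\bigl(|g^\flat|\,\hat p^{\,2}\bigr).
\]
Condition (A1) holds because all moments involved are moderate. By
Lemmas~\ref{lem:lambda}(c) and~\ref{lem:reduce} and Cauchy--Schwarz,
\[
 \Lambda_t(gpq)^2\le(|P_t|+1)^2\,
 \mu_{t-1}\bigl(|g^\flat|\,\hat p^{\,2}\bigr)\,
 \mu_{t-1}\bigl(|g^\flat|\,(q^\flat)^2\bigr),
\]
which gives (A3).

Condition (A2) follows at once from Lemma~\ref{lem:reduce} if $g^\flat\ge0$
on $P_t$. The only other case is the row of a rule in (R3$_t$), say
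$A_{t-1}\to b_{t,j}$. Here $\hat p$ is affine. At the zero model and the
single-flag models we have $g^\flat\ge k-1>0$, so $\hat p$ vanishes there.
Thus $\hat p$ involves no flag. On $P_t$ we have $g^\flat=4b_{t,j}-1$. The
points with $a_{t,j}=1$ have $g^\flat=3$. The points with $a_{t,j}=0$ fall
into triples that differ only in $(b_{t,j},c_{t,j})\in\{00,10,01\}$. On each
triple, $\hat p$ is constant and $g^\flat$ takes the values $-1,3,-1$. Their
sum is one fifth of the sum of their absolute values, which proves (A2).

Finally, $\Lambda_t(z)=\mu_t(w-a_{N,1})\ge0$, and this is at least one for
$t=N$. Lemmas~\ref{lem:amp} and~\ref{lem:forced} now prove the case
$\kappa=2d+2$ of Theorem~\ref{thm:lower}.

\subsection{The comparison degrees are exact}
The last example puts small mass on infeasible points, a device also used
in~\cite{KLM}.

\begin{proposition}\label{prop:exact}
For every $r\ge1$ there are a feasible Min-closed system and an element of
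$S_{2r+2}$ that does not vanish on $\I_r(S)$.
\end{proposition}
\begin{proof}
Take variables $x_1,\dots,x_r,b,c$, put $D=2\sum_i(1-x_i)$, and use the rows
\[
 D+4b-1,\qquad D+4c-1,\qquad 1-b-c.
\]
Then $S=\{x\ne\one,\ b+c\le1\}$, so $x_1\cdots x_r\in\I_r(S)$. Let $L$ be
$2^{r+2}\Sigma_S$ plus unit masses at $(\one,1,0)$ and $(\one,0,1)$. We have
$L(x_1\cdots x_r)=2$, so it suffices to show that $L/L(1)\in S_{2r+2}$. The
conditions for $g=1$ and for the third row hold pointwise.

For $p\in\V_r$, put $\alpha=p(\one,1,0)$ and $\beta=p(\one,0,1)$. The
polynomial $p(x,1,0)-p(x,0,1)$ has degree less than $r$, so its alternating
sum over $\{0,1\}^r$ is zero. Hence
$(\alpha-\beta)^2\le2^{r+1}\Sigma_S(p^2)$. The first row $C$ is at least one
on $S$, so
\[
 L(Cp^2)\ge2(\alpha-\beta)^2+3\alpha^2-\beta^2\ge0.
\]
The second row is symmetric.
\end{proof}

Taking $r=2d$ completes the proof of Theorem~\ref{thm:lower}. Taking $r=d$
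shows that $2d+4$ is also the least even comparison degree for the body
$K^\circ_{2d}$ given by Proposition~\ref{prop:min}, for every $d\ge1$.

\appendix
\section{Spectral, algorithmic and propagation tools}\label{app:tools}
The following results are quoted in our notation. The second and third rest
on the rational ellipsoid method of~\cite{GLS}.

\begin{lemma}[{\cite[Lemma~6]{RW}, \cite[Lemma~A.3]{M26}}]
\label{tool:spectrum}
If an integer positive semidefinite $t\times t$ matrix has entries of
absolute value at most $U\ge1$, its positive eigenvalues are at least
$(tU)^{-t}$.
\end{lemma}

\begin{lemma}[{\cite[Lemmas~B.4 and~C.6]{M26}}]\label{tool:opt}
Let $K\subseteq\R^p$ be given by rational linear matrix inequalities. Suppose
we are given positive rationals $R,\rho$ such that $K$ lies in the ball of
radius $R$ about the origin and contains a ball of radius $\rho$, whose
centre need not be known. For rational $c$ and $\varepsilon>0$, a rational
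$y\in K$ with $c^\top y\ge\max_{x\in K}c^\top x-\varepsilon$ can be computed
in time polynomial in the binary length of these data.
\end{lemma}

\begin{lemma}[{\cite[Lemma~D.1]{M26}}]\label{tool:search}
Fix an even $\kappa\ge2$. Suppose a rational $f$ has a real degree-$\kappa$
proof of magnitude at most a given rational $B\ge1$. For rational
$\varepsilon>0$, a rational degree-$\kappa$ proof of $f+\varepsilon$ can be
found in time polynomial in the binary lengths of the system, $f$, $B$ and
$\varepsilon$.
\end{lemma}

\begin{lemma}[{\cite[Lemmas~5.1 and~5.4]{M26}}]\label{tool:prop}
For a system of Min-closed rows, $\cl(A)$ is computable in polynomial time
for every $A$. If $S=\varnothing$, then $-1$ has a degree-four proof.
Otherwise $x_i-1$ has a degree-four proof for each $i\in\cl(\varnothing)$.
These proofs are rational and can be constructed in polynomial time.
\end{lemma}

\end{document}
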